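\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sign}{sign}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}

\title{A short proof of modulational instability of Stokes waves in deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small Stokes waves on water of infinite depth are spectrally unstable under long-wave
perturbations. This was predicted by Benjamin and Feir and first proved by Nguyen and Strauss.
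We give a short proof which takes from water wave theory only the existence of the waves.
A rescaling by the Floquet exponent replaces the bifurcation from a fourfold eigenvalue by a
problem with a one-dimensional kernel. The instability is then read off from the Hessian of a
single scalar function.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two-dimensional gravity waves on an inviscid, irrotational fluid of infinite
depth. A Stokes wave \cite{Stokes} is a periodic wave that travels at constant speed without
changing its shape. Waves of this kind with small amplitude were constructed by Nekrasov
\cite{Nekrasov} and Levi-Civita \cite{LC}. Benjamin and Feir \cite{BF} found that a slow
modulation of such a wave grows exponentially in time. Our purpose is to give a proof of this
\emph{modulational instability} that can be checked by hand in a few pages.

More precisely, take a Stokes wave of period $2\pi$ and small amplitude $\eps$, and let $g>0$ be
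the gravitational acceleration. Linearize the equations in the frame of the wave and flatten the
surface conformally. Perturbations of the form $e^{\lambda t}e^{i\mu x}$ times a $2\pi$-periodic
function then correspond to eigenvalues $\lambda$ of an operator $\cL_{\mu,\eps}$, which is
written out in \eqref{L} below.

\begin{theo}\label{main}
Fix $0<\theta<2\sqrt2$. There is $\eps_0>0$ such that, whenever $0<|\eps|<\eps_0$ and
$0<|\mu|\le\theta|\eps|$, the operator $\cL_{\mu,\eps}$ has an eigenvalue $\lambda$ with
$\RE\lambda>0$ and
\begin{equation}\label{ev1}
\lambda=\frac{\sqrt g}{2}\,i\mu+\frac{\sqrt g}{8}\,|\mu|\sqrt{8\eps^2-\mu^2}+O(\mu\eps^2).
\end{equation}
In particular,
\begin{equation}\label{ev2}
\lambda=\frac{\sqrt g}{2}\,i\mu+\frac{\sqrt g}{2\sqrt2}\,|\mu\eps|+O(\mu^2)+O(\mu\eps^2).
\end{equation}
The implied constants depend only on $\theta$ and $g$.
\end{theo}

The statement with \eqref{ev2}, for $|\mu|$ below an unspecified $\mu_0(\eps)$, is the main
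theorem of Nguyen and Strauss \cite{NS}. The sharper form \eqref{ev1} follows from the work of
Berti, Maspero and Ventura \cite{BMV}. Our contribution is the proof.

The formal theory of the instability dates from the 1960s \cite{Lighthill,BF,Whitham,Zakharov}.
In finite depth, which we do not treat, it was made rigorous by Bridges and Mielke \cite{BM} and
later by Hur and Yang \cite{HY}. In deep water the main obstacle is that zero is a defective
eigenvalue of $\cL_{0,\eps}$ of algebraic multiplicity four. The proof in \cite{NS} constructs a
basis of the generalized kernel, corrects it by a Lyapunov--Schmidt procedure, and expands a
$4\times4$ determinant. The proof in \cite{BMV} obtains a $4\times4$ matrix from Kato's similarity
transformations and block-diagonalizes it. This describes all four small eigenvalues, which we do
not attempt here. Yang \cite{Yang} gave a proof by a periodic Evans function; see also the
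preprint \cite{Hur}. Dyachenko, Marangell and Pelinovsky \cite{DMP} use Babenko's equation and
Puiseux expansions to obtain normal forms for both small and steep waves. Nonlinear instability is
proved in \cite{CS}, and extensions to surface tension and constant vorticity can be found in
\cite{HW,CN,HHY}.

We write the eigenvalue problem as one scalar equation and give different powers of $\mu$ to
different parts of the unknown, as in \eqref{ansatz}. The odd part of the equation is then
divisible by $\mu$ and the even part by $\mu^2$. After these divisions only the mode $\sin x$
remains singular, so the problem reduces to one equation $F(\sigma,\mu,\eps)=0$, where
$\lambda=i\mu\sigma$ and $g=1$. The function $F$ is even in $\eps$ and is explicit for $\eps=0$.
Hence its Hessian contains just one number that depends on the nonlinearity, and this number
comes from the second harmonic of the wave. The result is
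\[
F=16\big(\sigma-\tfrac12\big)^2-\tfrac14\mu^2+2\eps^2+\text{terms of order three}.
\]
We need no generalized eigenvectors, spectral projections or matrix expansions. We also never
compute a Taylor coefficient of positive order of the wave speed or of the coefficients of
$\cL_{\mu,\eps}$.

Several ingredients are borrowed. The operator $\cL_{\mu,\eps}$, the splitting of $|D+\mu|$, the
scaling $\lambda\sim\mu$, and the use of parity and of translation modes all occur in \cite{NS}.
Eliminating one unknown to obtain a quadratic pencil is a standard device, used for Stokes waves
in \cite{Full3D}. A singular rescaling is used in \cite{CN} on the way to a $3\times3$ matrix.
Closest in spirit is \cite{Acoustic}, on compressible Stokes waves, where the translation mode
serves to extract the square of the Floquet exponent from a determinant on the two carrier modes.
The real function $A$ of Section \ref{sec:T0} is the steady form of Wu's $A_1$ \cite{Wu}, and we
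evaluate it by her device of projecting away the holomorphic terms. To our knowledge, the
reduction to a one-dimensional kernel and the resulting computation of the Hessian are new.

The paper is organized as follows. Section \ref{sec:Stokes} recalls the equations and the
existence theorem. Section \ref{sec:lin} derives $\cL_{\mu,\eps}$ and its scalar form, using a
conformal map constructed in Appendix \ref{app}. The proof itself occupies the remaining three
sections. Section \ref{sec:T0} extracts two identities from Bernoulli's law, Section \ref{sec:LS}
defines $F$, and Section \ref{sec:proof} expands $F$ and locates its roots.

\section{The water wave system and Stokes waves}\label{sec:Stokes}

In a frame moving with speed $c$, the free surface $y=\eta(x,t)$ and the velocity potential
$\varphi$ satisfy
\begin{equation}\label{ww}
\begin{cases}
\Delta\varphi=0&\text{for }y<\eta,\\
\eta_t+(\varphi_x-c)\eta_x=\varphi_y&\text{on }y=\eta,\\
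\varphi_t+\frac12(\varphi_x-c)^2+\frac12\varphi_y^2+g\eta=\frac12c^2&\text{on }y=\eta,\\
\nabla\varphi\to0&\text{as }y\to-\infty.
\end{cases}
\end{equation}
Dividing $\varphi$ and $c$ by $\sqrt g$ and multiplying $t$ by $\sqrt g$ reduces \eqref{ww} to the
case $g=1$, and divides the eigenvalues of the linearization by $\sqrt g$. So we take $g=1$ from
now on.

The following existence theorem is classical \cite{Nekrasov,LC}. For this formulation see
\cite[Theorem 1.3]{BMVan}.

\begin{theo}\label{exist}
For small real $\eps$ there is a steady solution $(\eta,\varphi,c)$ of \eqref{ww}, $2\pi$-periodic
in $x$, with $\eta$ even and $\varphi$ odd in $x$, such that $\eta$, $\varphi|_{y=\eta}$ and $c$ are
real-analytic in $(x,\eps)$ and
\[
\eta=\eps\cos x+O(\eps^2),\qquad c=1+O(\eps).
\]
Every non-flat steady solution near $(0,0,1)$ with this period and parity lies on this curve.
\end{theo}

Theorem \ref{main} is unaffected by a change of parameter $\eps\mapsto\eps+O(\eps^2)$, since
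$\theta$ may be increased slightly. We may therefore assume that
$\eps=\frac1\pi\int_0^{2\pi}\eta\cos x\,dx$. Let $\tau$ be the shift $(\tau u)(x)=u(x+\pi)$. It
preserves parity and reverses the sign of this integral. By uniqueness,
\begin{equation}\label{shift}
\eta(\,\cdot\,;-\eps)=\tau\eta(\,\cdot\,;\eps),\qquad c(-\eps)=c(\eps),
\qquad\text{and hence}\quad c=1+O(\eps^2).
\end{equation}

\section{Linearization in conformal variables}\label{sec:lin}

We write $\T=\Rr/2\pi\Zz$ and $D=-i\p_x$. The mean value is denoted by $\Pi_0$ and the Hilbert
transform by $\cH=-i\sign(D)$, so that $\cH\cos x=\sin x$ and $\cH\sin x=-\cos x$. Periodic
functions with no positive frequencies extend holomorphically to the lower half-plane. They form
an algebra on which $\Pi_0$ is multiplicative, and \emph{such a function is constant if it is
real}.

\subsection{Linearization}
Let $(V^*,B^*)=\nabla\varphi(x,\eta(x))$ be the surface velocity of the Stokes wave. Then
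\[
B^*=(V^*-c)\eta_x,\qquad V^*_x=\eta_x\varphi_{xy}-\varphi_{yy},\qquad
B^*_x=\varphi_{xy}+\eta_x\varphi_{yy}.
\]
For a perturbation $(\dot\eta,\dot\varphi)$ put $\gamma=\dot\varphi|_{y=\eta}$, which is Alinhac's
good unknown. By the three relations above, the boundary conditions in \eqref{ww} linearize to
\begin{equation}\label{lin}
\begin{aligned}
\dot\eta_t&=\big((c-V^*)\dot\eta\big)_x+(\dot\varphi_y-\eta_x\dot\varphi_x)|_{y=\eta},\\
\gamma_t&=(c-V^*)\gamma_x-\big(1-(c-V^*)B^*_x\big)\dot\eta .
\end{aligned}
\end{equation}

\subsection{Conformal mapping}
The next lemma is standard. Its proof is in Appendix \ref{app}.

\begin{lemm}\label{riemann}
For small $\eps$ there is a conformal map $Z$ of the lower half-plane onto $\{y<\eta(x)\}$ with
boundary values $Z(x)=\zeta(x)+i\eta(\zeta(x))$, where $\zeta$ is odd. The function $Z(x)-x$ is
$2\pi$-periodic, has no positive frequencies, depends smoothly on $\eps$ in $H^4(\T)$, and is
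shifted by $\tau$ when $\eps$ changes sign. Moreover, $Z'=1+\eps e^{-ix}+O(\eps^2)$.
\end{lemm}

Define
\begin{equation}\label{pa}
V=V^*\circ\zeta,\qquad B=B^*\circ\zeta,\qquad p=\frac{c-V}{\zeta'},\qquad a=\frac{1-pB'}{\zeta'} .
\end{equation}
The functions $V,p,a$ are even and $B$ is odd. Set $U_1=\zeta'\,(\dot\eta\circ\zeta)$ and
$U_2=\gamma\circ\zeta$. The harmonic function $\dot\varphi\circ Z$ has boundary value $U_2$, so its
normal derivative is $|D|U_2$. By the Cauchy--Riemann equations this derivative also equals
$\zeta'\,(\dot\varphi_y-\eta_x\dot\varphi_x)\circ Z$. Thus \eqref{lin} becomes
\[
\p_tU_1=\p_x(pU_1)+|D|U_2,\qquad \p_tU_2=p\,\p_xU_2-aU_1 .
\]

\subsection{The spectral problem}
Solutions $e^{\lambda t+i\mu x}(u_1,u_2)$ with $2\pi$-periodic $u_j$ correspond to eigenvalues
$\lambda$ of
\begin{equation}\label{L}
\cL_{\mu,\eps}=\begin{bmatrix}(\p_x+i\mu)p&|D+\mu|\\-a&p(\p_x+i\mu)\end{bmatrix}
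:\ H^1(\T)^2\to L^2(\T)^2 .
\end{equation}
Here and below, products such as $\p_xp$ are compositions of operators. This is the operator of
\cite{NS}, where $a$ is written $(g+q)/\zeta'$.

Complex conjugation transforms $\cL_{\mu,\eps}$ into $\cL_{-\mu,\eps}$ and is compatible with
\eqref{ev1}. So we assume $0<\mu<1$, in which case $|D+\mu|=|D|+\mu\Pi_0+i\mu\cH$. Put
\[
\lambda=i\mu\sigma,\qquad u=u_2 .
\]
We shall see in Lemma \ref{exact} that $a$ is close to $1$. The second row of the eigenvalue
equation says that $u_1=a^{-1}\big(p\p_x+i\mu(p-\sigma)\big)u$. The first row then reads $Tu=0$,
where
\[
T=|D+\mu|+\big(\p_xp+i\mu(p-\sigma)\big)\,a^{-1}\,\big(p\p_x+i\mu(p-\sigma)\big).
\]
Therefore \emph{$i\mu\sigma$ is an eigenvalue of $\cL_{\mu,\eps}$ if and only if $Tu=0$ for some
nonzero $u\in H^2(\T)$}. Multiplying out gives the exact formula
\begin{equation}\label{T}
T=T_0+\mu\Pi_0+i\mu T_1-\mu^2T_2,
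\end{equation}
where, with $m=p(p-\sigma)/a$,
\[
T_0=|D|+\p_x\frac{p^2}{a}\p_x,\qquad T_1=\cH+\p_xm+m\p_x,\qquad T_2=\frac{(p-\sigma)^2}{a}.
\]
The operators $T_0$ and $T_2$ preserve parity, and $T_1$ reverses it. The operator $T_0$ is real
and symmetric, and it annihilates constants.

\section{The operator $T_0$}\label{sec:T0}

We need to know how $T_0$ acts on $V$ and $B$. The two identities in the next lemma reflect
invariance under horizontal and vertical translations.

\begin{lemm}\label{exact}
The functions $V,B,p,a$ depend smoothly on $\eps$ in $H^2(\T)$ and are shifted by $\tau$ when
$\eps$ changes sign. For $\eps=0$ we have $p=a=1$. With $W=c-V+iB$, we have $WZ'=c$, the function
\[
A=Z'+i\overline WW'
\]
is real, and
\begin{equation}\label{TVB}
T_0V=0,\qquad T_0B=(c/A)' .
\end{equation}
\end{lemm}

\begin{proof}
The function $f=V-iB$ is the boundary value of $(\varphi_x-i\varphi_y)\circ Z$, which is
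holomorphic, periodic, and vanishes at infinite depth. So $f$ has only negative frequencies, and
$W=c-f$ satisfies $|D|W=iW'$.

The kinematic condition $B^*=(V^*-c)\eta_x$ says that $\overline W=pZ'$. Hence $WZ'=p|Z'|^2$ is
real. It has no positive frequencies, so it equals its mean value $c$. The first two assertions
now follow from $W=c/Z'$, \eqref{shift}, \eqref{pa} and Lemma \ref{riemann}.

Bernoulli's law reads $\frac12|W|^2+\IM Z=\frac12c^2$, and its derivative is $\IM A=0$. Dividing
$A=Z'(1+ipW')$ by $Z'=c/W$ gives
\[
1+ipW'=\frac Ac\,W .
\]
By \eqref{pa}, the real part of this equation is $a\zeta'=(A/c)\,p\zeta'$. Thus $c/A=p/a$, and the
equation becomes $W-i(p^2/a)W'=c/A$. Applying $i\p_x$, we obtain $T_0W=i(c/A)'$. The real and
imaginary parts of this identity are \eqref{TVB}.
\end{proof}

The following lemma contains the only expansion of the wave that we need.

\begin{lemm}\label{modes}
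The functions $C_\eps=V/\eps$ and $S_\eps=B/\eps$ extend smoothly to $\eps=0$, with $C_0=\cos x$
and $S_0=\sin x$. They satisfy
\begin{equation}\label{CS}
\Pi_0C_\eps=0,\qquad T_0C_\eps=0,\qquad T_0S_\eps=2\eps^2\sin x+O(\eps^3)\quad\text{in }L^2(\T).
\end{equation}
\end{lemm}

\begin{proof}
By Lemmas \ref{riemann} and \ref{exact},
\[
f=V-iB=c-c/Z'=\eps e^{-ix}+\eps^2f_2+O(\eps^3),
\]
where $f$ and $f_2$ have only negative frequencies and $\tau f_2=f_2$. Together with \eqref{TVB},
this proves everything except the last formula. For that formula, write
\begin{equation}\label{A}
A=\frac{c}{c-f}-c|D|f+\overline f\,|D|f .
\end{equation}
Since $c=1+O(\eps^2)$, the coefficient of $\eps^2$ in \eqref{A} is $(1-|D|)f_2+e^{-2ix}+1$. It is
real and has no positive frequencies, so it is constant. As $f_2$ has only negative even
frequencies, $f_2=e^{-2ix}$.

Positive frequencies in \eqref{A} can only come from the last term, which is
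\[
(\eps e^{ix}+\eps^2e^{2ix})(\eps e^{-ix}+2\eps^2e^{-2ix})+O(\eps^4).
\]
So the positive frequency part of $A$ is $\eps^3e^{ix}+O(\eps^4)$. Because $A$ is real,
$A=\Pi_0A+2\eps^3\cos x+O(\eps^4)$ in $H^2(\T)$. Since $A$ and $c$ are both $1+O(\eps)$, we conclude
that $T_0B=-cA'/A^2=2\eps^3\sin x+O(\eps^4)$.
\end{proof}

\section{A one-dimensional Lyapunov--Schmidt reduction}\label{sec:LS}

For $\eps=0$ we have $T_0=|D|-D^2$, $T_1=\cH+2(1-\sigma)\p_x$ and $T_2=(1-\sigma)^2$. In
particular,
\begin{equation}\label{flat}
T_1\cos x=(2\sigma-1)\sin x,\qquad T_1\sin x=-(2\sigma-1)\cos x\qquad(\eps=0).
\end{equation}
The kernel of $|D|-D^2$ is spanned by $1$, $\cos x$ and $\sin x$. We shall use the term $\mu\Pi_0$
in \eqref{T} to control the first of these modes, and the term $\mu^2T_2$ to control the second.

Let $X_e$ and $X_o$ be the spaces of even and odd functions in $H^2(\T)$ that contain only
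frequencies $|k|\ge2$. We seek a solution of $Tu=0$ in the form
\begin{equation}\label{ansatz}
u=E+i\mu v,\qquad E=\alpha C_\eps+\mu\beta+\mu^2w,\qquad v=\sin x+\tilde v,
\end{equation}
with $\alpha,\beta\in\Cc$, $w\in X_e$ and $\tilde v\in X_o$. By \eqref{CS},
\[
(T_0+\mu\Pi_0)E=\mu^2(T_0w+\beta).
\]
Hence \eqref{T} gives
\begin{equation}\label{split}
Tu=i\mu\big[T_0v+T_1E-\mu^2T_2v\big]+\mu^2\big[T_0w+\beta-T_2E-T_1v\big].
\end{equation}
The first bracket is odd and the second is even. We introduce one more unknown $F\in\Cc$ and
consider the linear system
\begin{align}
T_0v+T_1E-\mu^2T_2v&=F\sin x,\label{odd}\\
T_0w+\beta-T_2E-T_1v&=0,\label{even}
\end{align}
which makes sense for every real $\mu$, including $\mu=0$.

\begin{prop}\label{LS}
For $(\sigma,\mu,\eps)$ near $(\frac12,0,0)$ in $\Cc\times\Rr\times\Rr$, the system
\eqref{odd}--\eqref{even} has a unique solution
$(F,\alpha,\beta,\tilde v,w)\in\Cc^3\times X_o\times X_e$. The solution is smooth in
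$(\sigma,\mu,\eps)$ and holomorphic in $\sigma$. If $\mu>0$ and $F(\sigma,\mu,\eps)=0$, then
$i\mu\sigma$ is an eigenvalue of $\cL_{\mu,\eps}$.
\end{prop}

\begin{proof}
The linear part of the system is a bounded operator from $\Cc^3\times X_o\times X_e$ to
$L^2_{\rm odd}\times L^2_{\rm even}$. This operator and the inhomogeneous term, which comes from
the $\sin x$ in $v$, are polynomial in $(\sigma,\mu)$ and smooth in $\eps$. By \eqref{flat}, at
$(\frac12,0,0)$ the operator is
\[
(F,\alpha,\beta,\tilde v,w)\mapsto
\Big(T_0\tilde v-F\sin x,\ \ T_0w+\beta-\tfrac14\alpha\cos x-T_1\tilde v\Big),
\qquad T_0=|D|-D^2 .
\]
Since $k^2-|k|\ge k^2/2$ for $|k|\ge2$, any value of the first component determines
$(F,\tilde v)$, and any value of the second then determines $(\alpha,\beta,w)$. So the operator is
an isomorphism at $(\frac12,0,0)$ and hence nearby, and its inverse has the stated regularity.

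If $\mu>0$ and $F=0$, then $Tu=0$ by \eqref{split}. Also $u\ne0$, because its odd part is $i\mu v$.
\end{proof}

\section{Proof of the instability}\label{sec:proof}

\subsection{Expansion of $F$}

\begin{prop}\label{hessian}
For small $(\delta,\mu,\eps)\in\Cc\times\Rr\times\Rr$,
\begin{equation}\label{F}
F\big(\tfrac12+\delta,\mu,\eps\big)=16\delta^2-\tfrac14\mu^2+2\eps^2
+O\big(|\delta|^3+|\mu|^3+|\eps|^3\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: $\eps=0$.} By \eqref{flat}, the system is solved by $\beta=0$, $\tilde v=w=0$ and
\begin{equation}\label{F0}
\alpha=\frac{2\sigma-1}{(1-\sigma)^2},\qquad
F(\sigma,\mu,0)=\frac{(2\sigma-1)^2}{(1-\sigma)^2}-\mu^2(1-\sigma)^2 .
\end{equation}
This gives \eqref{F} for $\eps=0$.

\emph{Step 2: $F$ and $\alpha$ are even in $\eps$.} By Lemma \ref{exact}, changing the sign of
$\eps$ replaces $T_j$ by $\tau T_j\tau$ and $C_\eps$ by $-\tau C_\eps$. Apply $-\tau$, which fixes
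$\sin x$, to \eqref{odd}--\eqref{even}. We find that $(F,\alpha,-\beta,-\tau\tilde v,-\tau w)$
solves the system for $-\eps$, and the claim follows from uniqueness. Consequently
\[
F(\sigma,\mu,\eps)=F(\sigma,\mu,0)+\eps^2G(\sigma,\mu,\eps)
\]
with $G$ smooth. It remains to show that $G(\frac12,0,0)=2$.

\emph{Step 3: $\sigma=\frac12$ and $\mu=0$.} Here $v=\sin x+O(\eps)$ and $\alpha=O(\eps^2)$ by
Steps 1 and 2, while $T_1C_\eps=O(\eps)$ by \eqref{flat}. So \eqref{odd} reads
$F\sin x=T_0v+O(\eps^3)$. We multiply by $S_\eps$ and integrate. The symmetry of $T_0$ and
\eqref{CS} yield
\[
\big(\pi+O(\eps)\big)F=\int_\T v\,T_0S_\eps\,dx+O(\eps^3)=2\pi\eps^2+O(\eps^3).
\]
Thus $G(\frac12,0,0)=2$.
\end{proof}

\subsection{Roots of $F$}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that we may assume $g=1$ and $0<\mu\le\theta|\eps|$. Put
\[
\delta_0=-\tfrac i8\sqrt{8\eps^2-\mu^2},\qquad \kappa=\tfrac18\sqrt{8-\theta^2},
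\qquad\text{so that}\quad \kappa|\eps|\le|\delta_0|\le\tfrac12|\eps| .
\]
By \eqref{F} there is a constant $K>0$ such that, for small $\eps$,
\[
\big|F(\tfrac12+\delta,\mu,\eps)-16(\delta-\delta_0)(\delta+\delta_0)\big|\le K|\eps|^3
\qquad\text{if }|\delta|\le|\eps| .
\]
Let $\rho=K\eps^2/\kappa$, and take $\eps_0$ so small that $\rho\le\frac12\kappa|\eps|$. The disk
$|\delta-\delta_0|\le\rho$ then lies in $|\delta|\le|\eps|$, and on its boundary
\[
16|\delta-\delta_0|\,|\delta+\delta_0|\ge16\rho\kappa|\eps|>K|\eps|^3 .
\]
By Rouch\'e's theorem, $F(\frac12+\delta,\mu,\eps)=0$ for some $\delta$ in this disk. By
Proposition \ref{LS}, $\lambda=i\mu(\frac12+\delta)$ is an eigenvalue of $\cL_{\mu,\eps}$. It
satisfies
\[
\Big|\lambda-\frac{i\mu}2-\frac\mu8\sqrt{8\eps^2-\mu^2}\Big|\le\frac K\kappa\,\mu\eps^2,
\qquad \RE\lambda\ge\mu\big(|\delta_0|-\rho\big)\ge\tfrac12\kappa\mu|\eps|>0 .
\]
This proves \eqref{ev1}. Finally, \eqref{ev2} follows because
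$0\le\sqrt{8\eps^2}-\sqrt{8\eps^2-\mu^2}\le\mu$.
\end{proof}

The proof of Theorem \ref{main} is now complete. We add that the same function $F$ also locates
the edge of the unstable band, which was first determined in \cite{BMV}.

\begin{prop}
Let $g=1$. There are $r,\mu_1>0$ and, for small $\eps\neq0$, a number
$\underline\mu(\eps)=2\sqrt2|\eps|+O(\eps^2)$ with the following property. For $0<\mu<\mu_1$, the
operator $\cL_{\mu,\eps}$ has an eigenvalue with $\RE\lambda>0$ and $|\lambda-\frac12i\mu|<r\mu$ if
and only if $\mu<\underline\mu(\eps)$.
\end{prop}

\begin{proof}
We first check that every eigenvalue $i\mu\sigma$ with $\sigma$ near $\frac12$ gives a root of $F$.
Any nonzero solution of $Tu=0$ can be written as in \eqref{ansatz}, but with $v=s\sin x+\tilde v$
for some $s\in\Cc$. The operator in the proof of Proposition \ref{LS} is injective, so $s\ne0$. We
normalize $s=1$, and then $F=0$ by uniqueness.

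By \eqref{F0}, $F(\cdot,0,0)$ has a double zero at $\frac12$. Fix a small $r$. For small
$(\mu,\eps)$, the function $F$ has exactly two zeros in $|\sigma-\frac12|<r$, counted with
multiplicity. On the real diameter of this disk the system \eqref{odd}--\eqref{even} is real, so
$F$ is real there. It is also strictly convex there, is positive at both ends, and has a
nondegenerate interior minimum. The minimum value $M(\mu,\eps)$ is smooth, and by \eqref{F}
\[
M=2\eps^2-\tfrac14\mu^2+O(|\mu|^3+|\eps|^3).
\]
The two zeros are real if $M\le0$, and form a non-real conjugate pair if $M>0$. Now $M>0$ for
$0<\mu\le|\eps|$, and $M<0$ at $\mu=3|\eps|$. Also $\p_\mu M=-\frac12\mu+O(\mu^2)<0$ for
$|\eps|\le\mu<\mu_1$ if $\mu_1$ is small. So $M$ changes sign exactly once, at a point
$\underline\mu$ with $\underline\mu^2=8\eps^2+O(\eps^3)$.
\end{proof}

\appendix
\section{The Riemann mapping}\label{app}

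\begin{proof}[Proof of Lemma \ref{riemann}]
Consider the equation
\[
\xi=\cH\big[\eta(x+\xi(x);\eps)\big]
\]
for a real function $\xi\in H^4(\T)$; it is the equation that characterizes the Riemann stretch in
\cite{NS,BMV}. Its right side is a smooth function of $(\xi,\eps)$ with values in $H^4(\T)$, and
vanishes for $\eps=0$. The implicit function theorem gives a unique small solution, smooth in
$\eps$. By uniqueness and \eqref{shift}, $\xi$ is odd and is shifted by $\tau$ when $\eps$ changes
sign.

Put $\zeta=x+\xi$ and $Z=\zeta+i\eta\circ\zeta$. Then
\[
Z-x=i(1-\sign D)(\eta\circ\zeta)=i\eps e^{-ix}+O(\eps^2)
\]
has no positive frequencies. Hence $Z$ extends holomorphically to the lower half-plane, with
$Z(z)-z$ bounded and $|Z'-1|\le\frac12$. The last bound makes $Z$ injective on the closed
half-plane, which is convex. Since $Z(z)-z$ is bounded and $Z$ maps $\Rr$ onto the graph of $\eta$,
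it maps the open half-plane onto the region below that graph.
\end{proof}

\end{document}
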